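\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bir}{\dashrightarrow}

\numberwithin{equation}{subsection}
\newtheorem{thm}[subsection]{Theorem}

\title[Good minimal models by lifting translations]
{Good minimal models over abelian varieties by lifting translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birkar and Chen proved that a complex projective klt pair which is of log
general type over a variety of maximal albanese dimension has a good log
minimal model and satisfies Iitaka's inequality. We give a short algebraic
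proof, which reduces the theorem to the base point free theorem by splitting
off an abelian variety.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

All varieties are defined over $\C$. Our aim is to give a short proof of the
following theorem of Birkar and Chen \cite[Theorem 1.1]{BC}.

\begin{thm}\label{t-main}
Let $(X,B)$ be a projective klt pair, where $B$ is a $\Q$-boundary. Let
$f\colon X\to Z$ be a surjective morphism to a normal projective variety of
maximal albanese dimension, and assume that $K_X+B$ is big$/Z$. Then $(X,B)$
has a good log minimal model, and
$$
\kappa(K_X+B)\ge \kappa(K_F+B_F)+\kappa(Z)=\dim F+\kappa(Z).
$$
Here $F$ is a general fibre of $f$, $K_F+B_F=(K_X+B)|_F$, and $\kappa(Z)$ is
computed on a resolution of $Z$.
\end{thm}

The idea of the proof is as follows. By \cite{BCHM} we may assume that $K_X+B$
is ample over an abelian variety $A$. It is then nef, and the problem is to
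show that it is semi-ample. If it is big, the base point free theorem applies.
If it is not big, we construct \emph{automorphisms} of $(X,B)$. Consider the
direct images on $A$ of the multiples of $K_X+B$. The supports of their
Fourier-Mukai transforms are proper subsets of $\hat A$ whose union is closed
under addition. This forces the direct images to be invariant under
translation by a non-zero abelian subvariety of $A$. The translations are
realised by an algebraic group with no non-constant regular functions, and such
a group automatically preserves the equations of $X$ and of $B$. The outcome is
an action of an abelian variety on $(X,B)$ (Section 4). On an \'etale cover
this abelian variety splits off. Repeating the process we reach the big case,
and both assertions of the theorem can be read off from the resulting product
(Section 5).

The proof in \cite{BC} depends on the analytic extension theorem of
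Demailly-Hacon-P\u{a}un \cite{DHP}, the numerical character of nonvanishing,
abundance in numerical dimension zero, the canonical bundle formula, Kawamata's
theorem on finite covers of subvarieties of abelian varieties, and results on
good minimal models over the base of an Iitaka fibration. The semi-ampleness
also follows from later global generation theorems for direct images
\cite{LPS,Meng,Jiang}, which depend on singular hermitian metrics. None of
these results is used here. Besides \cite{BCHM}, which is applied once, we need
the cone, vanishing and base point free theorems, Mukai's basic results, and
two classical facts about algebraic groups. They are stated in Section 2.
Section 6 discusses earlier work and the ideas we have borrowed from it.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

\subsection{Notation and conventions.}
We follow \cite{KM} for pairs and their singularities. Boundaries have rational
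coefficients. A divisor is big$/Z$ if it is big on the general fibres of the
morphism onto its image in $Z$. If these fibres are disconnected, a general
fibre means a connected component of one of them. As in \cite{BC}, a normal
projective variety of \emph{maximal albanese dimension} is one with a morphism
to an abelian variety which is generically finite onto its image. A log minimal
model $(X',B')$ is \emph{good} if $K_{X'}+B'$ is semi-ample.

\subsection{Minimal models.}\label{ss-mmp}
Let $(X,B)$ be a projective klt pair.

(1) If $K_X+B$ is not nef, then it is negative on some rational curve
\cite[Theorem 3.7]{KM}.

(2) If $K_X+B$ is nef and big, then it is semi-ample \cite[Theorem 3.3]{KM}.

(3) If $D$ is Cartier and $D-(K_X+B)$ is ample, then $H^i(X,\OO_X(D))=0$ for
$i>0$ \cite[Theorem 2.70]{KM}.

(4) If $X\to A$ is a morphism to a projective variety and $K_X+B$ is big$/A$,
then $(X,B)$ has a log minimal model $(X',B')$ and a log canonical model
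$(X'',B'')$ over $A$ \cite[Theorem 1.2]{BCHM}. The pair $(X'',B'')$ is klt,
$K_{X''}+B''$ is ample$/A$, and $K_{X'}+B'$ is its pullback by a birational
morphism $X'\to X''$.

\subsection{The Fourier-Mukai transform.}\label{ss-fm}
Let $A$ be an abelian variety of dimension $n$, let $\hat A=\Pic^0(A)$, and let
$\mathcal P$ be the Poincar\'e bundle on $A\times\hat A$. A point $a\in A$
gives a translation $t_a$ of $A$ and a line bundle
$P_a=\mathcal P|_{\{a\}\times\hat A}$, and $a\mapsto P_a$ identifies $A$ with
$\Pic^0(\hat A)$. Let $\Phi\colon D^b(A)\to D^b(\hat A)$ and
$\Psi\colon D^b(\hat A)\to D^b(A)$ be the integral functors with kernel
$\mathcal P$. Mukai \cite[Theorem 2.2, (3.1), Proposition 3.11]{Mukai} proves
the following.

(1) $\Phi$ is an equivalence, and
$\Phi(t_a^*\cF)\simeq\Phi(\cF)\otimes P_a^{-1}$.

(2) If $M$ is an ample line bundle on $\hat A$, then
$$
\cM_+:=\Psi(M^{-1})[n] \quad\mbox{and}\quad \cM_-:=\Psi(M)
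$$
are vector bundles on $A$. There are isogenies $\phi_\pm\colon\hat A\to A$ such
that $\phi_\pm^*\cM_\pm$ is a direct sum of copies of $M^{\pm1}$.

For a coherent sheaf $\cF$ on $A$, the projection formula gives
\begin{equation}\label{e-proj}
R\Gamma(\hat A,\Phi(\cF)\otimes M^{\pm1})\simeq
R\Gamma(A,\cF\otimes\Psi(M^{\pm1})),
\end{equation}
since both sides compute the cohomology of
$(\cF\boxtimes M^{\pm1})\otimes\mathcal P$.

\subsection{Algebraic groups.}\label{ss-groups}
We need the following two facts.

(1) Let $\mathcal E_1,\mathcal E_2$ be coherent sheaves on a scheme which is
projective over a variety $C$, and assume that both are flat over $C$. Then the
functor of isomorphisms $\mathcal E_1\to\mathcal E_2$ is represented by a
scheme which is affine and of finite type over $C$. For homomorphisms this is a
theorem of Grothendieck \cite[Theorem 5.8]{Nitsure}, and for a pair of
homomorphisms it is a closed condition to be mutually inverse.

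(2) Every algebraic group $\Gamma$ has a connected closed normal subgroup $G$
such that $\OO(G)=\C$ and $\Gamma/G$ is affine. This goes back to Rosenlicht;
see \cite[Theorem 1]{Brion-structure}.

A group $G$ with $\OO(G)=\C$ is called \emph{anti-affine}. If it acts on a
variety $U$, then \emph{every global section of a $G$-linearised coherent sheaf
$\mathcal E$ on $U$ is invariant}. Indeed, the translates of a section form an
element of
$$
H^0(G\times U,p_2^*\mathcal E)=\OO(G)\otimes H^0(U,\mathcal E)
=H^0(U,\mathcal E),
$$
so they do not depend on the element of $G$.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Log canonical models over abelian varieties}

Throughout this section $(X,B)$ is a projective klt pair, $f\colon X\to A$ is a
morphism to an abelian variety, not necessarily surjective, and $D:=K_X+B$ is
ample$/A$. We record three known properties of this situation, with proofs.

\subsection{Nefness.}\label{ss-nef}
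Since $A$ has no rational curves, $f$ contracts every rational curve on $X$,
so $D$ is positive on all of them. Thus $D$ is nef by \ref{ss-mmp}(1).

It follows that $sD+f^*H$ is ample for every integer $s>0$ and every ample
divisor $H$ on $A$. Indeed, for $t\gg0$ it is the sum of the ample divisor
$\frac1t(D+tf^*H)$ and the nef divisor $(s-\frac1t)D$.

\subsection{Base change by an isogeny.}\label{ss-isogeny}
Given an isogeny $\phi\colon\hat A\to A$, put $\tilde X=X\times_A\hat A$, with
projections $\tau\colon\tilde X\to X$ and $\tilde f\colon\tilde X\to\hat A$.
The morphism $\tau$ is finite and \'etale. So each connected component of
$(\tilde X,\tau^*B)$ is klt, and $K_{\tilde X}+\tau^*B=\tau^*D$ is
ample$/\hat A$. Let $s\ge2$ be an integer such that $sD$ is Cartier, and let
$M$ be an ample line bundle on $\hat A$. By \ref{ss-nef} and \ref{ss-mmp}(3),
the line bundle
$$
\tau^*\OO_X(sD)\otimes\tilde f^*M
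$$
is ample and has no higher cohomology.

\subsection{Actions of affine groups.}\label{ss-affine}
\emph{If a connected affine algebraic group $N$ acts on $X$ and preserves $B$,
then it acts trivially.}

Since $N$ is generated by subgroups isomorphic to $\mathbb G_a$ or
$\mathbb G_m$, we may assume that it is one of these two groups. Then $N$ is
the complement of one or two points in $\PP^1$. Suppose that the action is not
trivial. In the $N$-stable open set $U=X_{\rm reg}\setminus\Supp B$, choose a
smooth irreducible locally closed hypersurface $T$ which is transversal to the
vector field generating the action. The action map $N\times T\to U$ is then
\'etale. As a rational map $\PP^1\times T\bir X$ it is defined outside a subset
of codimension at least two. So, after shrinking $T$, it extends to a morphism
$u\colon\PP^1\times T\to X$. In the ramification formula
$$
K_{\PP^1\times T}+\Delta=u^*(K_X+B),
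$$
the divisor $\Delta$ is supported on $(\PP^1\setminus N)\times T$. Its
coefficients are less than $1$, because the condition that all discrepancies
exceed $-1$ is preserved by birational and by finite crepant pullback
\cite[Proposition 5.20]{KM}. Hence $u^*D$ has negative degree on
$\PP^1\times\{t\}$, which contradicts \ref{ss-nef}.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lifting translations}

The next statement is the heart of the proof.

\begin{thm}\label{t-action}
Let $(X,B)$ be a projective klt pair and $f\colon X\to A$ a morphism to an
abelian variety. Assume that $K_X+B$ is ample$/A$ but not big. Then there are
an abelian variety $E\ne0$, a homomorphism $\rho\colon E\to A$ with finite
kernel, and an action of $E$ on $X$ which preserves $B$ and satisfies
$$
f(e\cdot x)=\rho(e)+f(x).
$$
\end{thm}

\begin{proof}
Choose an integer $r\ge2$ such that $r(K_X+B)$ is Cartier, the line bundle
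$L:=\OO_X(r(K_X+B))$ is very ample$/A$, and $R^if_*L^m=0$ for all $i,m>0$. For
$m>0$ put
$$
\cF_m:=f_*L^m, \qquad
V_m:=\{P\in\hat A \mid H^0(X,L^m\otimes f^*P)\ne0\},
$$
and let $\cG_m:=R\mathcal Hom(\Phi(\cF_m),\OO_{\hat A})$. We write the group
law of $\hat A$ additively.

\medskip
\emph{Step 1. The complex $\cG_m$ is a non-zero sheaf with support $V_m$.}
This is Hacon's argument \cite[Theorem 1.2]{Hacon}. Let $M$ be an ample line
bundle on $\hat A$, and apply \ref{ss-isogeny} to the isogeny $\phi_+$ of
\ref{ss-fm}(2). The pullback of $L^m\otimes f^*\cM_+$ to $\tilde X$ is a direct
sum of copies of $\tau^*L^m\otimes\tilde f^*M$, so it has no higher cohomology.
As $\OO_X$ is a direct summand of $\tau_*\OO_{\tilde X}$, the same is true of
$L^m\otimes f^*\cM_+$. Serre duality and \eqref{e-proj} now give
$$
H^j(\hat A,\cG_m\otimes M)^\vee\simeq H^{-j}(A,\cF_m\otimes\cM_+)
\simeq H^{-j}(X,L^m\otimes f^*\cM_+)=0
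$$
for $j\ne0$. Take $M$ so ample that all the sheaves
$\mathcal H^j(\cG_m)\otimes M$ are globally generated and have no higher
cohomology. Then
$H^j(\hat A,\cG_m\otimes M)=H^0(\hat A,\mathcal H^j(\cG_m)\otimes M)$, and we
deduce that $\mathcal H^j(\cG_m)=0$ for $j\ne0$.

By base change, the derived fibre of $\cG_m$ at a point $P\in\hat A$ is dual to
$R\Gamma(A,\cF_m\otimes P)$. In degree zero this reads
$$
\cG_m\otimes\C(P)\simeq H^0(X,L^m\otimes f^*P)^\vee,
$$
so $\Supp\cG_m=V_m$. Finally $\cG_m\ne0$, since $\cF_m\ne0$ and $\Phi$ is an
equivalence.

\medskip
\emph{Step 2. We have $V_m\ne\hat A$ for every $m$.}
Otherwise $\cG_m$ has positive rank, so it has a non-zero homomorphism to some
ample line bundle $M$. By \eqref{e-proj},
$$
H^0(X,L^m\otimes f^*\cM_-)\simeq H^0(\hat A,\Phi(\cF_m)\otimes M)
\simeq\Hom(\cG_m,M)\ne0.
$$
This time apply \ref{ss-isogeny} to $\phi_-$. We find that
$\tau^*L^m\otimes\tilde f^*M^{-1}$ has a non-zero section on some connected
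component of $\tilde X$. Since $\tau^*L^m\otimes\tilde f^*M$ is ample, the
product $\tau^*L^{2m}$ of these two line bundles is big on that component. Thus
$L$ is big, contrary to our assumption.

\medskip
\emph{Step 3. There is an abelian subvariety $0\ne C\subseteq A$ such that
$t_a^*\cF_m\simeq\cF_m$ for all $a\in C$ and all $m>0$.}
Multiplication of sections shows that $V_l+V_m\subseteq V_{l+m}$. Among the
irreducible components of all the $V_m$, choose one of largest dimension, say
$W$. Its stabiliser
$$
S:=\{s\in\hat A\mid W+s=W\}
$$
is a closed subgroup of $\hat A$, and $S\ne\hat A$ because
$\emptyset\ne W\ne\hat A$.

Let $W'$ be any irreducible component of any $V_m$. Then $W+W'$ is an
irreducible closed subset of some $V_l$, so it has dimension at most $\dim W$.
Hence $W+w=W+W'$ for every $w\in W'$, and therefore $W'$ lies in a single coset
of $S$. This shows that the quotient map $q\colon\hat A\to\hat A/S$ sends each
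$V_m$ to a finite set.

Put $C:=q^*\Pic^0(\hat A/S)\subseteq\Pic^0(\hat A)=A$. This is an abelian
subvariety of dimension $\dim\hat A/S>0$. A line bundle on a projective variety
is trivial on some open neighbourhood of any given finite set. So for $a\in C$,
the line bundle $P_a$ is trivial on an open neighbourhood of $V_m=\Supp\cG_m$,
which gives $\cG_m\otimes P_a\simeq\cG_m$. Dualising and using \ref{ss-fm}(1),
we get $t_a^*\cF_m\simeq\cF_m$.

\medskip
\emph{Step 4. The translations by $C$ lift to an action of an anti-affine group
on $X$.}
Since $L$ is very ample$/A$, it embeds $X$ in
$\PP(\cF_1)=\operatorname{Proj}_A\Sym\cF_1$. Fix $d\gg0$ so that $X$ is cut out
by the kernel of the multiplication map
$$
\mu\colon\Sym^d\cF_1\to\cF_d.
$$
Let $\Gamma$ be the group of triples $(a,u_1,u_d)$, where $a\in C$ and the
$u_i\colon t_a^*\cF_i\to\cF_i$ are isomorphisms, with the product
$(a,u_i)(b,v_i)=(a+b,\,v_i\circ t_b^*u_i)$. The pullbacks of $\cF_i$ to
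$C\times A$ by the addition map and by the second projection are flat over $C$.
So by \ref{ss-groups}(1), $\Gamma$ is an algebraic group and the projection
$\rho\colon\Gamma\to C$ has affine kernel. By Step 3, $\rho$ is surjective. The
group $\Gamma$ acts on $A$ by translations through $\rho$, and the universal
isomorphisms linearise $\cF_1$ and $\cF_d$.

Let $G\subseteq\Gamma$ be the anti-affine subgroup given by \ref{ss-groups}(2).
The abelian variety $C/\rho(G)$ is a quotient of the affine group $\Gamma/G$,
so $\rho(G)=C$. Now $\mu$ is a global section of the $G$-linearised sheaf
$\mathcal Hom(\Sym^d\cF_1,\cF_d)$, hence it is $G$-invariant by
\ref{ss-groups}. Therefore the action of $G$ on $\PP(\cF_1)$ preserves $X$. By
construction $f(g\cdot x)=\rho(g)+f(x)$, and $L=\OO_{\PP(\cF_1)}(1)|_X$ is
$G$-linearised.

\medskip
\emph{Step 5. The action preserves $B$ and factors through an abelian variety.}
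On the smooth locus of $X$, the line bundle
$$
\OO_X(rB)\simeq L\otimes\omega_X^{-r}
$$
is $G$-linearised, because $L$ and $\omega_X$ are. By \ref{ss-groups} again,
its section with divisor $rB$ is invariant. Thus $G$ preserves $B$.

Let $N$ be the identity component of the kernel of $\rho|_G$. It is affine, so
it acts trivially on $X$ by \ref{ss-affine}. The connected group $E:=G/N$ maps
onto $C$ with finite kernel. Hence it is a non-zero abelian variety, and its
action on $X$ has the required properties.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorem}

We first turn the action into a product decomposition.

\begin{thm}\label{t-product}
Let $(X,B)$ be a projective klt pair and $f\colon X\to A$ a morphism to an
abelian variety such that $K_X+B$ is ample$/A$. Then there exist

$\bullet$ abelian varieties $E,A'$ and an isogeny
$\sigma\colon E\times A'\to A$,

$\bullet$ a projective klt pair $(Y,B_Y)$ with $K_Y+B_Y$ nef and big, and a
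morphism $g\colon Y\to A'$,

$\bullet$ a finite \'etale morphism $\pi\colon E\times Y\to X$,

\noindent such that $\pi^*B=E\times B_Y$ and
$f\circ\pi=\sigma\circ(\id_E\times g)$. Any of $E,A',Y$ may be a point.
\end{thm}

\begin{proof}
We argue by induction on $\dim A$. By \ref{ss-nef}, $K_X+B$ is nef. If it is
big, which is the case when $A=0$, take $E=0$, $A'=A$ and $Y=X$.

Otherwise, let $\rho\colon E_1\to A$ and the action of $E_1\ne0$ on $(X,B)$ be
as in Theorem \ref{t-action}. By Poincar\'e reducibility there is an abelian
subvariety $A_1\subsetneq A$ such that
$$
\sigma_1\colon E_1\times A_1\to A,\qquad (e,a)\mapsto\rho(e)+a
$$
is an isogeny. Let $f^{-1}(A_1)$ be the scheme-theoretic inverse image. The
morphism
$$
E_1\times f^{-1}(A_1)\to X\times_A(E_1\times A_1),\qquad
(e,y)\mapsto(e\cdot y,\,e,\,f(y))
$$
is an isomorphism, with inverse $(x,e,a)\mapsto(e,(-e)\cdot x)$. So the action
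map $E_1\times f^{-1}(A_1)\to X$ is a base change of $\sigma_1$, hence finite,
\'etale and surjective. In particular $f^{-1}(A_1)$ is non-empty and normal.
Let $X_1$ be one of its connected components, and
$\pi_1\colon E_1\times X_1\to X$ the induced finite \'etale morphism.

The divisor $\pi_1^*B$ is invariant under translation by $E_1$, so it equals
$E_1\times B_1$ for a boundary $B_1$ on $X_1$. The pair
$(E_1\times X_1,E_1\times B_1)$ is klt, and its log canonical divisor
$\pi_1^*(K_X+B)$ is ample over $E_1\times A_1$. Hence $(X_1,B_1)$ is klt and
$K_{X_1}+B_1$ is ample$/A_1$. By induction the theorem holds for
$(X_1,B_1)\to A_1$, say with $\sigma_2\colon E_2\times A'\to A_1$ and
$\pi_2\colon E_2\times Y\to X_1$. Now put $E=E_1\times E_2$,
$\sigma=\sigma_1\circ(\id\times\sigma_2)$ and $\pi=\pi_1\circ(\id\times\pi_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
\emph{Step 1.}
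Let $\alpha\colon Z\to A$ be a morphism to an abelian variety which is
generically finite onto its image. The fibre of $\alpha\circ f$ over a general
point of $\alpha(Z)$ is a disjoint union of general fibres of $f$, so $K_X+B$
is big$/A$. Let $(X',B')$ and $(X'',B'')$ be the models over $A$ given by
\ref{ss-mmp}(4). Apply Theorem \ref{t-product} to $(X'',B'')\to A$, and keep
its notation. Since $K_E\sim0$,
$$
\pi^*(K_{X''}+B'')\sim_\Q p_Y^*(K_Y+B_Y),
$$
where $p_Y\colon E\times Y\to Y$ is the projection. By \ref{ss-mmp}(2), the
right hand side is semi-ample, and its Iitaka dimension is $\dim Y$.

Semi-ampleness descends along $\pi$: if a section vanishes at no point of
$\pi^{-1}(x)$, then its norm does not vanish at $x$. So $K_{X''}+B''$ is
semi-ample, and so is its pullback $K_{X'}+B'$. Thus $(X',B')$ is a good log
minimal model of $(X,B)$. As finite pullback preserves the Iitaka dimension, we
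also get
$$
\kappa(K_X+B)=\kappa(K_{X''}+B'')=\dim Y=\dim X-\dim E.
$$

\medskip
\emph{Step 2.}
Let $Y\to T\to A'$ be the Stein factorisation of $g$. Since $\sigma$ is finite,
$$
E\times Y\to E\times T\to A
$$
is the Stein factorisation of $E\times Y\to X''\to A$, a morphism with image
$\alpha(Z)$. So $\C(E\times T)$ is the algebraic closure of $\C(\alpha(Z))$ in
$\C(E\times Y)$. The subfield $\C(Z)\subseteq\C(X)\subseteq\C(E\times Y)$ is a
finite extension of $\C(\alpha(Z))$, so it is contained in $\C(E\times T)$. We
obtain a dominant generically finite map $E\times T\bir Z$, whence
$$
\kappa(Z)\le\kappa(E\times T)=\kappa(T)\le\dim T=\dim Z-\dim E,
$$
all Kodaira dimensions being those of smooth models. Combining this with
Step 1 gives
$$
\kappa(K_X+B)=\dim F+\dim Z-\dim E\ge\dim F+\kappa(Z).
$$
Finally, $\kappa(K_F+B_F)=\dim F$ because $K_X+B$ is big$/Z$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
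\section{Relation with earlier work}

Fujino \cite{Fujino} proved that good log minimal models exist when $X$ itself
has maximal albanese dimension, and Hu \cite{Hu} extended the work of Birkar
and Chen to log canonical pairs. Building on Lombardi-Popa-Schnell \cite{LPS},
Meng \cite[Theorem 1.1]{Meng} proved that log pluricanonical direct images of
klt pairs on an abelian variety become globally generated after an isogeny; see
also Jiang \cite{Jiang}. Applied to $(X'',B'')$, this gives the semi-ampleness
at once. Its proof, however, uses the metrics with the minimal extension
property of \cite{CP,HPS} and the decomposition theorem of \cite{PPS}. A proof
of the full log abundance conjecture, which also contains the semi-ampleness,
has recently been announced in \cite{OpenAI}. Our argument is independent of
all these results.

Several of our ingredients are borrowed. The nefness argument in \ref{ss-nef}
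is in \cite{Fujino} and \cite[Section 3]{BC}, and \ref{ss-affine} is a form of
a well-known fact (compare \cite[Section 4]{Ambro}). In the proof of Theorem
\ref{t-action}, Step 1 is Hacon's generic vanishing argument, which Birkar and
Chen apply to the same sheaves, following Campana-Chen-Peternell \cite{CCP}.
The dimension count in Step 3 is a variant of \cite[Remark 4.2]{BC}, where it
is used to produce sections. The link between the support of a Fourier-Mukai
transform and invariance under translation comes from Mukai's description of
homogeneous vector bundles \cite{Mukai}. For the group of lifted translations
of a homogeneous bundle and its anti-affine part, see Brion
\cite{Brion-bundles}. The splitting in Theorem \ref{t-product} is the classical
argument of Nishi and Matsumura \cite{Matsumura}, and the statement is modelled
on Kawamata's theorem \cite[Theorem 13]{Kawamata} on varieties which are finite
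over a subvariety of $A$.

The closest relatives of Steps 4 and 5 occur in the study of varieties with nef
anticanonical divisor \cite{Cao,Ejiri,Zhang,FZ}. There one proves that a
fibration is locally constant by studying the map $\mu$, after showing that the
direct images are numerically flat vector bundles. In particular, Y.~Zhang
\cite{Zhang} works on a torsor with only constant regular functions, and he
lifts the translations of an abelian base. In our situation the sheaves $\cF_m$
need not be locally free, and in general only some of the translations lift.
The new point is that the failure of bigness is by itself enough to produce
such translations. This allows the product decomposition to be proved first,
and abundance to be deduced from it.

%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
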